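\documentclass{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\Q}{\mathbf{Q}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\begin{center}
\vspace{3em}
{\LARGE\bf Subset sums in finite abelian groups by double counting \par}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\section{Abstract}

Li and Wan found a formula for the number of $i$-element subsets of a finite
abelian group with a prescribed sum, and Kosters reproved it with characters.
We derive the formula, in the form given by Kosters, from one double count:
mark an element of the subset and translate it to $0$. The only other tools are
B\'ezout's identity and M\"obius inversion. No characters, roots of unity,
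generating functions or sieves are used. The formula for subsets avoiding $0$
is obtained along the way.

\medskip

Keywords: subset sum, finite abelian group, double counting.

Classification MSC2020: 11B75, 05A15, 20K01.

\section{Main theorem}

Throughout, $G$ is an abelian group of finite order $n$ and exponent $m$, and
$i$ is an integer between $0$ and $n$.

\begin{definition}
The number of $i$-element subsets of $G$ with sum $g$ is denoted by $N(i,g)$.
The number of these that do not contain $0$ is denoted by $N(i,g)^*$.
\end{definition}

\begin{definition}
The largest divisor $d$ of $m$ with $g\in dG$ is denoted by $e(g)$.
\end{definition}

A divisor $d$ of $m$ satisfies $g\in dG$ if and only if $d\mid e(g)$. The
``if'' part is clear. For the converse put $l=\mathrm{lcm}(d,e(g))$. The
coprime integers $l/d$ and $l/e(g)$ both multiply $g$ into $lG$. So $g\in lG$,
and $l=e(g)$ by maximality.

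We write $G[d]$ for the kernel of multiplication by $d$ on $G$, and $\mu$ for
the M\"obius function.

\begin{theorem}[Li--Wan \cite{LW12}, Kosters \cite{Ko}]\label{main}
Every $g\in G$ satisfies
\[
N(i,g)=\frac1n\sum_{s\mid\gcd(m,i)}(-1)^{i+i/s}\binom{n/s}{i/s}
\sum_{d\mid\gcd(e(g),s)}\mu(s/d)\,\#G[d].
\]
\end{theorem}

\begin{remark}
The proof in \cite{LW12} is a sieve, as is the proof for $g=0$ in \cite{SKLS}.
The simplest earlier proof that we know is the one in \cite{Ko}; a related
argument from invariant theory is implicit in \cite{Pan}, see
\cite[Section 3]{HZ}. Besides M\"obius inversion, \cite{Ko} uses a generating
polynomial over the group ring, Fourier inversion, a factorization over roots
of unity, and duality and orthogonality for the groups $G/dG$. We need none of
these. Instead we follow the elementary computation of binomial coefficients
from
\[
\binom ni=\frac ni\binom{n-1}{i-1},\qquad
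\binom{n-1}{i}=\binom ni-\binom{n-1}{i-1},
\]
while keeping track of sums. For the additive group of a finite field, Li and
Wan argued in this way in \cite[Section 2]{LW08}, and Pavone \cite{Pav} gave
another combinatorial proof. Our contribution is to write the recursion with
averages over cosets. In that form it holds in every $G$, and
Lemma~\ref{average} solves it.
\end{remark}

Let $c_s(g)$, for $s\mid m$, be the inner sum in Theorem~\ref{main}. We regard
$c_s$, $N_i=N(i,\cdot)$ and $N_i^*=N(i,\cdot)^*$ as functions $G\to\Q$. For
$j\ge1$ let $A_j$ be the linear operator that averages such a function over the
cosets of $jG$:
\[
(A_jf)(g)=\frac1n\sum_{x\in G}f(g-jx).
\]

\begin{lemma}\label{count}
If $i\ge1$, then $N_i=\frac ni A_iN_{i-1}^*$ and $N_i^*=N_i-N_{i-1}^*$.
\end{lemma}

\begin{proof}
Consider the $i$-element sets with sum $g$. Exactly $N_{i-1}^*(g-ix)$ of them
contain a given element $x$, as we see by translating them by $-x$ and deleting
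$0$. Summing over $x\in G$ counts each set $i$ times, which gives the first
identity. Taking $x=0$ gives the second.
\end{proof}

\begin{lemma}\label{average}
We have $N_0=N_0^*=\frac1n\sum_{s\mid m}c_s$. Moreover, $A_jc_s=c_s$ if
$s\mid j$, and $A_jc_s=0$ otherwise.
\end{lemma}

\begin{proof}
For $d\mid m$ let $r_d(g)$ be the number of $y\in G$ with $dy=g$. This is
$\#G[d]$ if $d\mid e(g)$, and $0$ otherwise. So
$c_s=\sum_{d\mid s}\mu(s/d)r_d$, and M\"obius inversion gives
$r_d=\sum_{s\mid d}c_s$. The first claim is the case $d=m$, as $r_m=nN_0$.

Next, $n(A_jr_d)(g)$ is the number of preimages of $g$ under the homomorphism
$G^2\to G$, $(x,y)\mapsto jx+dy$. By B\'ezout's identity its image is $tG$,
where $t=\gcd(j,d)$. Thus $A_jr_d=r_t$, since both sides equal $n/\#(tG)$ on
$tG$ and vanish elsewhere. In other words,
\[
\sum_{s\mid d}A_jc_s=\sum_{s\mid d,\ s\mid j}c_s
\qquad\text{for all }d\mid m.
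\]
By induction on $d$ the terms with $s<d$ cancel, leaving the second claim for
$s=d$.
\end{proof}

We can now prove Theorem~\ref{main}. By Lemma~\ref{count}, the operator
$\frac njA_j-1$ takes $N_{j-1}^*$ to $N_j^*$. By Lemma~\ref{average}, it
multiplies $c_s$ by $(n/s-k)/k$ if $j=ks$, and by $-1$ if $s\nmid j$. Start
from $N_0^*=\frac1n\sum_{s\mid m}c_s$ and let $j$ run from $1$ to $i$. The
factors of the first kind, for $k=1,\dots,\lfloor i/s\rfloor$, multiply to a
binomial coefficient, and there are $i-\lfloor i/s\rfloor$ factors $-1$.
Therefore
\begin{equation}\label{star}
N_i^*=\frac1n\sum_{s\mid m}(-1)^{i+\lfloor i/s\rfloor}
\binom{n/s-1}{\lfloor i/s\rfloor}c_s.
\end{equation}
For $i\ge1$ insert \eqref{star}, with $i-1$ in place of $i$, into
$N_i=\frac niA_iN_{i-1}^*$. Only the terms with $s\mid i$ survive, and for
these $\lfloor (i-1)/s\rfloor=i/s-1$. So
\[
N_i=\frac1n\sum_{s\mid\gcd(m,i)}(-1)^{i+i/s}\,\frac ni\binom{n/s-1}{i/s-1}c_s
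=\frac1n\sum_{s\mid\gcd(m,i)}(-1)^{i+i/s}\binom{n/s}{i/s}c_s,
\]
as required. For $i=0$ the theorem is the first claim of
Lemma~\ref{average}. \qed

\section{Related problem}

Subsets of $G\setminus\{0\}$ were counted in \cite[Theorem 1.2]{LW08} for
finite fields and in \cite{Ko} for all $G$. That result needs no further
argument here.

\begin{theorem}[Kosters \cite{Ko}]
Every $g\in G$ satisfies
\[
N(i,g)^*=\frac1n\sum_{s\mid m}(-1)^{i+\lfloor i/s\rfloor}
\binom{n/s-1}{\lfloor i/s\rfloor}
\sum_{d\mid\gcd(e(g),s)}\mu(s/d)\,\#G[d].
\]
\end{theorem}

\begin{proof}
Evaluate \eqref{star} at $g$.
\end{proof}

\section{Acknowledgements}

The invariant $e(g)$ and its divisibility property are taken from \cite{Ko}.
For a finite field, Lemma~\ref{count} corresponds to
\cite[Lemmas 2.2 and 2.3]{LW08}, and the product leading to \eqref{star} to
\cite[Lemma 2.4 and Corollary 2.5]{LW08}. Eliminating $N^*$ from
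Lemma~\ref{count} gives a form of Newton's identities in the group ring.
Counting solutions of a linear equation through the gcd of its coefficients is
also a step of the sieve method, see \cite[Proposition 3]{SKLS}. The function
$c_s$ appears in \cite{Ko} as the sum of the characters of order $s$. For
cyclic $G$ it is a Ramanujan sum, and in that case Theorem~\ref{main} goes back
at least to Ramanathan \cite{Ra}.

\end{document}
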